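\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\op}{\operatorname}
\newcommand{\bdry}{\partial}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\XX}{\mathfrak{X}}

\begin{document}

\title[Sutured HF = sutured ECH via a fixed-point-free closure]{Sutured Heegaard Floer and embedded contact homologies via a fixed-point-free closure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a simpler proof of the theorem of Colin, Ghiggini and Honda that sutured embedded contact homology is isomorphic to sutured Heegaard Floer homology. We close up the sutured manifold by a gluing map without fixed points. The relevant chain complex of the closure is then filtered by a winding number, and only the lowest graded piece has nonzero homology.
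\end{abstract}

\maketitle

\section{Introduction}

For closed $3$-manifolds, Heegaard Floer homology and embedded contact homology (ECH) are isomorphic. This was proved by Colin, Ghiggini and Honda \cite{CGH0,CGH1,CGH2}, and it also follows from the comparison of both theories with monopole Floer homology \cite{T,KLT}. The sutured versions of the three theories, $SFH$, $ECH$ and $SHM$, were defined in \cite{Ju}, \cite{CGHH} and \cite{KM}. An isomorphism between the first two was conjectured in \cite[Conjecture 1.5]{CGHH} and established in the following form in \cite[Theorem 1.3]{CGH}. Coefficients are in $\F=\Z/2\Z$ throughout.

\begin{thm}[Colin--Ghiggini--Honda]\label{thm: main}
For every sutured contact $3$-manifold $(M,\Gamma,\xi)$,
$$ECH(M,\Gamma,\xi)\simeq SFH(-M,-\Gamma),$$
where the sums are taken over all homology classes on the left and over all relative Spin$^c$-structures on the right.
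\end{thm}

\begin{cor}\label{cor: monopole}
$ECH(M,\Gamma,\xi)$ is independent of $\xi$ and isomorphic to $SHM(-M,-\Gamma)$.
\end{cor}

The purpose of this paper is to give a simpler proof. We keep the framework of \cite{CGH}. One embeds $M$ in a closed manifold $Y$ containing a surface $\Sigma$, and removes a ball which intercepts the Reeb orbits crossing $\Sigma$ negatively. Call the intersection number of an orbit set with $\Sigma$ its \emph{degree}. By the closed isomorphism and a theorem of Lekili \cite{Le}, it is enough to show that the degree one part of the ECH of the ball complement is two copies of $ECH(M,\Gamma,\xi)$.

This last step is the difficult one. The manifold $Y$ consists of a piece $N$, in which the top of $M$ is glued to its bottom, and a piece which caps off $N$. The unit of degree can be carried by either piece, and holomorphic curves can run from one piece to the other. In \cite{CGH} such curves are excluded by means of a buffer zone, an auxiliary surface of genus at least three, and a case analysis with index estimates. The curves in the cap are then enumerated, and a direct limit is taken over Morse--Bott perturbations.

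Our proof rests on two observations.
\begin{enumerate}
\item The gluing map can be chosen without fixed points, so that $N$ has no orbit of degree one. The curves running between the two pieces then need not be excluded, because they strictly decrease a winding number $n\geq 1$ which filters the complex.
\item The $n$th graded piece is the tensor product of a complex computing $ECH(M,\Gamma,\xi)$ with a summand $\XX_n$ of the sutured ECH complex of a thickened torus. By invariance, each $\XX_n$ can be computed with a contact form of its own. It then has at most four generators, and it is acyclic for $n\geq 2$.
\end{enumerate}
There is no buffer zone, no index computation and no direct limit of contact forms, and the gluing theorem \cite[Theorem 1.9]{CGHH} is not used. The only curve counts we need are those of Hutchings and Sullivan in a thickened torus, which \cite{CGH} also uses. The proof keeps track of homology classes as precisely as that of \cite{CGH}; see Section~\ref{sec: classes}.

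Besides the framework, the shape of the ball is taken from \cite{CGH}. Our gluing map is modeled on the monodromy of a cable knot. Cabling was used by Ni \cite{Ni} and Baldwin--Ni--Sivek \cite{BNS} to relate knot Floer homology to fixed points through zero-surgery. The filtration is a relative of the knot filtration in \cite[Section 7]{CGHH}. The confinement arguments in Section~\ref{ssec: confine} are known, and their sources are given there.

\section{Sutured manifolds and Floer homologies}

In this section we fix notation, state the results that we quote, and prove three elementary restrictions on holomorphic curves.

\subsection{Sutured contact manifolds}

Following \cite{CGHH}, a \emph{sutured contact manifold} is a compact $3$-manifold $M$ with corners and without closed components, with a contact form $\lambda$, such that $\bdry M=R_+\cup R_-\cup(\Gamma\times[0,c])$ and:
\begin{itemize}
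\item the Reeb vector field $R_\lambda$ enters $M$ transversely along $R_-$ and exits transversely along $R_+$;
\item $\lambda=dt+e^\tau\beta_0$ on a neighborhood $(-\delta,0]_\tau\times\Gamma\times[0,c]_t$ of the vertical boundary, where $\beta_0$ is a volume form on $\Gamma$.
\end{itemize}
Then $\lambda$ restricts to Liouville forms on $R_\pm$, and $(M,\Gamma)$ is balanced. We will meet manifolds which fail to be sutured only because the Reeb arcs near the vertical boundary have varying lengths. Pushing $R_+$ forward along the flow corrects this and creates no closed orbit, and we do so tacitly.

The \emph{completion} $M^*$ is obtained by attaching $R_+\times[0,\infty)$ and $R_-\times(-\infty,0]$ with the forms $dt+\lambda|_{R_\pm}$, and then $[0,\infty)_\tau\times\Gamma\times\R$ with the form $dt+e^\tau\beta_0$. A \emph{line} is a properly embedded Reeb trajectory in $M^*$. The trajectories in $\{\tau\geq0\}$ are the \emph{side lines}. An \emph{orbit} is always closed.

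\subsection{Sutured ECH}

An almost complex structure $J$ on $\R_s\times M^*$ is \emph{tailored} if it is adapted to $\lambda$ and, near $M^*\setminus\op{int}M$, is the lift of complex structures on the completions of $R_\pm$ that are cylindrical on the ends. For $\lambda$ nondegenerate and $J$ generic and tailored, the complex $ECC(M)$ is generated by the orbit sets in which hyperbolic orbits have multiplicity one. Its differential counts holomorphic currents of ECH index $I=1$ modulo translation. We use two properties of $I$; see \cite[Section 3]{Hu}.
\begin{itemize}
\item[(I1)] The index of a current is determined by a neighborhood of the closure of its projection to $M^*$, and it is additive when these closures are disjoint.
\item[(I2)] For generic $J$ we have $I\geq0$, with equality only for unions of covers of trivial cylinders.
\end{itemize}

\begin{thm}[{\cite[Theorem 10.2.2]{CGH0}; see also \cite[Theorem 1.2]{KS}}]\label{thm: invariance}
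The groups $ECH(M,\Gamma,\xi,A)$, $A\in H_1(M)$, do not depend on the contact form or on $J$, and are unchanged by isotopies of $\xi$ through contact structures adapted to the sutures.
\end{thm}

In particular these groups are constant in a smooth family of sutured contact manifolds. For a closed manifold $Y$, let $Y(1)$ be the complement of a ball, with a connected suture.

\begin{thm}[{\cite[Theorem 10.3.1]{CGH0}, \cite[Theorem 1.2.1]{CGH1}, \cite{CGH2}}]\label{thm: closed}
If $\xi$ is adapted to $Y(1)$ and $\mathfrak s_\xi$ is the Spin$^c$-structure it determines on $Y$, then
$$ECH(Y(1),\xi,A)\simeq\widehat{HF}(-Y,\mathfrak s_\xi+\op{PD}(A)).$$
\end{thm}

\subsection{Closures and Heegaard Floer homology}

Let $T$ be a connected surface of genus at least two with $\bdry T\simeq\Gamma$. A \emph{closure} $(Y,\Sigma)$ of $(M,\Gamma)$ is obtained by attaching $T\times[0,c]$ to the vertical boundary of $M$ and gluing the two resulting boundary components by a diffeomorphism; $\Sigma$ is their common image \cite{KM}. The notation $(-Y|\Sigma)$ indicates the sum over the Spin$^c$-structures with $\langle c_1(\mathfrak s),[\Sigma]\rangle=\chi(\Sigma)$.

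\begin{thm}[{\cite[Theorem 24 and Corollary 20]{Le}}]\label{thm: Lekili}
For a closure $(Y,\Sigma)$ of a balanced sutured manifold $(M,\Gamma)$,
$$HF^+(-Y|\Sigma)\simeq SFH(-M,-\Gamma),\qquad \widehat{HF}(-Y|\Sigma)\simeq HF^+(-Y|\Sigma)\otimes\F^2.$$
\end{thm}

In \cite{Le}, $\Sigma$ is the fiber of least genus of a circle-valued Morse function; it is not required to minimize genus in its homology class. The dimension of $HF^+(-Y|\Sigma)$ does not depend on the closure, by \cite[Theorem 4.4]{KM} and \cite{KLT}.

\subsection{Toric contact forms}

Let $x,y\in\R/\Z$ be coordinates on $T^2$. If the curve $(a(r),b(r))$ winds counterclockwise about the origin, then $\lambda_0=a\,dx+b\,dy$ is a contact form on $T^2\times[r_0,r_1]$, and its Reeb vector field is a positive multiple of the normal $b'\bdry_x-a'\bdry_y$.

Suppose that the curve has positive curvature and that its normal turns by less than $\pi$, and fix $L>0$. Finitely many tori are foliated by orbits of action less than $L$. A \emph{Morse--Bott perturbation} \cite{Bou} multiplies $\lambda_0$ near each of them by $1+\epsilon\eta(r)F$. Here $\eta$ is a bump function equal to $1$ near the torus, and $F$ is a Morse function on the circle of orbits with two critical points and range $[-1,1]$. For small $\epsilon>0$, a torus of orbits of class $v\in\Z^2$ is replaced by an elliptic orbit $e_v$ at the maximum of $F$ and a hyperbolic orbit $h_v$ at the minimum, and no other simple orbit of action less than $L$ appears.

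We need the following case of the corner-rounding rule of Hutchings and Sullivan \cite{HS1,HS2}, in the form proved by Choi \cite[Theorem 1.1]{Cho}.

\begin{thm}\label{thm: rounding}
There are arbitrarily small Morse--Bott perturbations, and generic almost complex structures, for which the following holds below action $L$. The differential has no term between $e_v$ and $h_v$. If $v=(1,0)$ and $w=(n-1,1)$, its only nonzero coefficients among the four generators $h_ve_w$, $h_vh_w$, $e_{v+w}$, $h_{v+w}$ are
$$\langle\bdry(h_ve_w),e_{v+w}\rangle=\langle\bdry(h_vh_w),h_{v+w}\rangle=1.$$
\end{thm}

\subsection{Confining holomorphic curves}\label{ssec: confine}

Let $C$ be a holomorphic current between orbit sets. Its projection to the contact manifold is relatively compact. We say that $C$ \emph{avoids} or \emph{lies in} a set if this projection does. No component of $C$ is closed, by exactness. By positivity of intersections, a component which is not a trivial cylinder and meets a Reeb trajectory also meets all nearby trajectories. Hence, if it avoids an open union of trajectories, it avoids the closure.

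For the three parts of the next lemma, compare \cite[Lemma 3.1]{KS} and \cite[Section 2.2]{Che}; the blocking lemma of \cite[Section 5.2]{CGH0}; and \cite[Section 5]{CGHH}, respectively.

\begin{lemma}\label{lemma: confine}\hfill
\begin{enumerate}
\item[(a)] For a line $\ell$, the intersection number $C\cdot\ell$ of $C$ with $\R\times\ell$ is nonnegative, and is zero only if $C$ avoids $\ell$. It is constant in connected families of lines, and is zero for side lines.
\item[(b)] Let $U\simeq T^2\times[0,1]$ be a region disjoint from the asymptotic orbits of $C$, in which $R_\lambda$ is tangent to every torus $T_u=T^2\times\{u\}$. Let $\sigma\in H_1(T^2)$ be the class of a generic slice $C\cap T_u$, oriented as the boundary of the part of $C$ on the side of $T_0$. Then
$$\big\langle[\lambda|_{T_1}]-[\lambda|_{T_0}],\sigma\big\rangle\geq0,$$
with equality only if $C$ avoids $U$.
\item[(c)] Let $S$ be a compact surface with complex structure $j$. Suppose that $\lambda=dt-df\circ j$ and that $J$ is the lift of $j$ on a slab $S\times(t_0,t_1)$, which may be half-infinite. If the asymptotic orbits of $C$ miss the closure of the slab and $C$ avoids $\bdry S\times(t_0,t_1)$, then $C$ avoids the slab.
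\end{enumerate}
\end{lemma}

\begin{proof}
(a) The surface $\R\times\ell$ is holomorphic and meets $C$ in a compact set. So the intersection number is defined, is invariant under proper homotopy, and counts each point positively. A side line with $\tau$ large misses $C$.

(b) The forms $\lambda|_{T_u}$ are closed because $R_\lambda$ is tangent to $T_u$. By Stokes' theorem the displayed number is the integral of $d\lambda$ over the part of $C$ in $U$. The form $d\lambda$ is nonnegative on $C$, and vanishes on an open subset only of a trivial cylinder.

(c) The function $w=s-f+it$ is holomorphic on $\R\times S\times(t_0,t_1)$. Its restriction to the part of $C$ over the slab is a bounded proper map to the strip $\R\times(t_0,t_1)$. It is not constant on any component, since such a component would be closed. Its image is therefore open, closed and bounded in the strip, hence empty.
\end{proof}

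An \emph{interval-fibered extension} of $M$ is a sutured contact manifold $M\cup(W\times[0,c])$, with contact form $dt+\beta$ on the added piece, where $(W,\beta)$ is a Liouville cobordism attached along $\Gamma$. Attaching a contact $1$-handle \cite[Section 2.2]{KS} is an example.

\begin{cor}[{cf.\ \cite[Section 9]{CGHH}}]\label{cor: extension}
An interval-fibered extension does not change sutured ECH.
\end{cor}

\begin{proof}
Both completions contain $M^*\setminus\{\tau>0\}$. In each of them the rest consists of lines which are connected through lines to side lines. By Lemma~\ref{lemma: confine}(a) all currents lie in the common part, where we may take the same $J$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

\subsection{Reduction to connected sutures}

Attaching a contact $1$-handle changes neither $ECH$, by Corollary~\ref{cor: extension}, nor $SFH$, by \cite[Lemma 9.13]{Ju}. By attaching $1$-handles we may thus assume that $\Gamma$ is connected and that $R_\pm$ have positive genus. Since $R_\pm$ have no closed components and have the same Euler characteristic, both are then diffeomorphic to one connected surface $Q$ with connected boundary.

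\subsection{The closure}

On the torus obtained by identifying opposite sides of a regular hexagon, the rotation by $\pi/3$ fixes only the center. Remove a small round disk about the center, and replace six disjoint small disks, permuted cyclically by the rotation, with copies of $Q$. We obtain a surface $S\supset Q$ with connected boundary and a diffeomorphism $\rho$ of order six such that
\begin{equation}\label{eqn: rho}
\rho \text{ has no fixed point}\qquad\text{and}\qquad \rho(Q)\cap Q=\emptyset.
\end{equation}
After replacing $\rho$ by its inverse if necessary, it acts by $\phi\mapsto\phi+\frac16$ on a collar $(-\delta,0]_\tau\times(\R/\Z)_\phi$ of $\bdry S$ which is disjoint from the copies of $Q$.

Let $\Sigma=S\cup D^2$, and extend $\rho$ over the disk by a rotation. Let $(Y,\Sigma)$ be the closure of $(M,\Gamma)$ with $T=\Sigma\setminus\op{int}Q$ and gluing map $\rho$. The following theorem is proved in Section~\ref{sec: ECH}.

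\begin{thm}\label{thm: ECH}
There is a contact structure $\xi_Y$ adapted to $Y(1)$ such that $\langle e(\xi_Y),[\Sigma]\rangle=\chi(\Sigma)-2$ and
$$\bigoplus_{A\cdot[\Sigma]=1}ECH(Y(1),\xi_Y,A)\simeq ECH(M,\Gamma,\xi)\otimes\F^2.$$
\end{thm}

\subsection{Proofs of Theorem \ref{thm: main} and Corollary \ref{cor: monopole} assuming Theorem \ref{thm: ECH}}

We have
$$\langle c_1(\mathfrak s_{\xi_Y}+\op{PD}(A)),[\Sigma]\rangle=\chi(\Sigma)-2+2A\cdot[\Sigma],$$
which equals $\chi(\Sigma)$ exactly when $A\cdot[\Sigma]=1$. Theorems \ref{thm: ECH}, \ref{thm: closed} and \ref{thm: Lekili} therefore give
$$ECH(M,\Gamma,\xi)\otimes\F^2\simeq\widehat{HF}(-Y|\Sigma)\simeq SFH(-M,-\Gamma)\otimes\F^2.$$
The right side is finite-dimensional, so Theorem~\ref{thm: main} follows. For the corollary, $SHM(-M,-\Gamma)$ is by definition the monopole Floer homology of $(-Y|\Sigma)$ for a closure. This is $HF^+(-Y|\Sigma)$ by \cite{KLT}, and Theorem~\ref{thm: Lekili} applies. \qed

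\section{ECH of the closure}\label{sec: ECH}

\subsection{Construction of the contact form}

We build $Y$ as the union of a piece $N\supset M$ and a solid torus $V$.

\subsubsection{The piece $N$}

Choose a $\rho$-invariant complex structure $j$ on $S$ with $j\bdry_\tau=\bdry_\phi$ on the collar. There is a $\rho$-invariant strictly subharmonic function $f$ equal to $e^\tau$ plus a constant near $\bdry S$. Indeed, start with a convex function of $\tau$ which is supported in the collar and has this form near $\bdry S$. Add a small multiple of any strictly subharmonic function, cut off near $\bdry S$ where the first function is strictly convex, and then average. Put $\beta=-df\circ j$. Then $d\beta>0$, $\rho^*\beta=\beta$, and $\beta=e^\tau d\phi$ on a smaller collar.

Let $\theta=1/\sqrt2$. Let $\psi$ equal $\rho$ off the smaller collar and $(\tau,\phi)\mapsto(\tau,\phi+\vartheta(\tau))$ on it, where $\vartheta$ increases from $\frac16$ to $\theta$ and is constant near both ends. Then $\psi$ also satisfies \eqref{eqn: rho}. Moreover $\psi^*\beta=\beta+dg$, where $g\geq0$ is supported in the collar and constant near $\bdry S$. For $K_0$ large, the form $dt+\beta$ descends to the mapping torus
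$$\{(p,t)\in S\times\R\mid 0\leq t\leq K_0+g(p)\}\,\big/\,(p,K_0+g(p))\sim(\psi(p),0),$$
and its return map on $S\times\{0\}$ is $\psi$.

We now insert $M$. Since $\int_{\bdry Q}\beta>0$, there is a function $k$ supported near $Q$ such that $\beta_Q=(\beta+dk)|_Q$ is a Liouville form. Rescale the contact form $\lambda$ of $M$ so that $\int_\Gamma\beta_0=\int_{\bdry Q}\beta_Q$, and identify $R_\pm$ with $Q$ so that $\lambda|_{R_\pm}=\beta_Q$ near $\bdry Q$, compatibly with the vertical boundary. Attach to $R_\pm$ long collars with forms $dt+\beta_t$, where $\beta_t$ interpolates linearly and slowly between $\lambda|_{R_\pm}$ and $\beta_Q$. These forms are contact. Scaling down the interpolation, and then the collars, connects the result to $M$ through sutured contact manifolds, so ECH is unchanged.

A neighborhood of $\bdry M$ is now isomorphic to a neighborhood of the boundary of the box $(Q\times[0,c],dt+\beta_Q)$. For suitable $t_0$ and large $K_0$, the map $(p,t)\mapsto(p,t+t_0+k(p))$ embeds this box in $S\times(1,K_0)$ and preserves the contact forms. Let $N$ be the mapping torus with this box replaced by $M$, and put
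$$M'=N\setminus(S\times(0,1)).$$
This is a sutured contact manifold. Moving its top and bottom through graphs over $S$ deforms it to the interval-fibered extension of $M$ by $S\setminus\op{int}Q$. By Theorem~\ref{thm: invariance} and Corollary~\ref{cor: extension},
\begin{equation}\label{eqn: M'}
ECH(M')\simeq ECH(M,\Gamma,\xi).
\end{equation}

Near $\bdry N$, put $K=K_0+g|_{\bdry S}$, $a=e^\tau$, $x=\phi+\theta t/K$ and $y=t/K$. Then $x,y\in\R/\Z$ are well defined and the contact form is
\begin{equation}\label{eqn: collar}
a\,dx+(K-\theta a)\,dy.
\end{equation}
Its Reeb direction $(\theta,1)$ is irrational, so there is no orbit near $\bdry N$. We can therefore make all orbits in $N$ nondegenerate by a small perturbation with compact support in $\op{int}M'$.

\begin{lemma}\label{lemma: no degree one}
Every orbit in $N$ either lies in $M'$ or crosses $S\times\{0\}$ at least twice, and all crossings are positive.
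\end{lemma}

\begin{proof}
We must exclude orbits which cross exactly once. Before the perturbation, the trajectory through $(p,0)$ next meets $S\times\{0\}$ at $(\psi(p),0)$ if $p\notin\op{int}Q$, and it last met $S\times\{0\}$ at $(\psi^{-1}(p),0)$ if $p\notin\psi(\op{int}Q)$. By \eqref{eqn: rho}, every $p$ is of one of these two kinds, and neither of the two points is $(p,0)$. Both families of arcs are compact, so the conclusion survives a small perturbation.
\end{proof}

\subsubsection{The solid torus}

Choose a smooth closed convex curve $(a(r),b(r))$, running counterclockwise around the origin, which contains the segment $\{\theta a+b=K,\ 1\leq a\leq2\}$ and has positive curvature elsewhere. Parametrize it so that:
\begin{itemize}
\item $a$ is maximal at $r=0$, and $r=-1$ is the preceding zero of $a$;
\item the segment is $1\leq r\leq 2$, so that $a(2)=1$;
\item the normal at $r=3$ has direction $(1,2)$.
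\end{itemize}
Let $V$ be the solid torus obtained from $T^2\times[-1,2]$ by collapsing the $x$-circles at $r=-1$. The form $\lambda_0=a\,dx+b\,dy$ is smooth on $V$, with $a$ and $x$ as area and angle coordinates near the core. By \eqref{eqn: collar} it extends the contact form of $N$. The union $N\cup V$ is $Y$, and $\Sigma$ is the union of $S\times\{0\}$ with the disk $\{y=0\}$. We call $B=\{1\leq r\leq2\}$ the \emph{band}. It contains no orbit.

Perturb $\lambda_0$ near $r=0$ to
\begin{equation}\label{eqn: ridge}
\lambda_1=(1+\epsilon\eta(r)F(y))\lambda_0=H\,dx+G\,dy,
\end{equation}
where $\eta$ is a bump function equal to $1$ near $0$, and $F$ is a Morse function with a minimum $-1$ at $y=0$, a maximum $1$ at some $y=y_0$, and no other critical point. The Reeb vector field is a positive multiple of
$$G_r\bdry_x-H_r\bdry_y+H_y\bdry_r,$$
so it is tangent to the level sets of $H$. For small $\epsilon>0$, $H_r$ has the sign of $-r$. Hence the only critical points of $H(r,y)$ are a maximum at $(0,y_0)$ and a saddle at $(0,0)$. Let $h$ be the hyperbolic orbit over the saddle, and let $H_*=(1-\epsilon)a(0)$ be its level. The level set $\{H=H_*\}$ divides $V\setminus B$ into three invariant regions:
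\begin{itemize}
\item the \emph{island} $\{H>H_*\}$;
\item the \emph{negative region} $\{H<H_*,\ r<0\}$;
\item the \emph{positive region} $P=\{H<H_*,\ 0<r<1\}$.
\end{itemize}
On $P$ both $dx$ and $dy$ are positive on the Reeb vector field, and $dx$ is positive on it along $\overline P$. We make the orbits in $P$ nondegenerate by multiplying $\lambda_1$ by a function which equals $1$ outside $P$ and is so close to $1$ in the Whitney topology of $P$ that these inequalities persist.

The Reeb vector field crosses $\Sigma$ positively on one side of $h$, and negatively on the other side, which is a disk. Take a vector field on $\Sigma$ equal to $\bdry_r$ near $h$ and project it to the contact planes along the Reeb direction. Counting zeros shows that the Euler class evaluates on $\Sigma$ to $(\chi(\Sigma)-1)-1$, as required in Theorem~\ref{thm: ECH}.

\subsubsection{Removing the ball}

Remove the solid torus $\{H>a(0)\}$ from the island, and cut what remains open along the disk $\{y=y_0,\ r<0\}$. The solid torus and a thickening of the disk form a ball disjoint from $\Sigma$. The two copies of the disk are transverse to the flow and carry the Liouville form $H\,dx$, and the rest of the boundary is foliated by Reeb arcs. So the result is $Y(1)$ with an adapted nondegenerate contact form. Let $\xi_Y$ be its kernel.

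Every level curve of $H(r,y)$ in the negative region or in the remaining part of the island crosses the cut exactly once. These regions therefore give two connected families of lines in the completion. The island lines are connected to the side lines. The negative lines include the line $\ell$ through the core of $V$. On the $V$-side of $\bdry N$, the lines are dense in the complement of $B\cup\overline P$, and all orbits lie in $\overline P$.

For an orbit set $\gamma$ in $\overline P$ write $[\gamma]=(\int_\gamma dx,\int_\gamma dy)$. The second entry is its degree. We have $[h]=(1,0)$, and both entries are positive for every other orbit.

\subsection{A sutured thickened torus}

We now place $\overline P$ in a sutured contact manifold $X$ in which the first entry of $[\gamma]$ is also a homological invariant.

Take $T^2\times[r_-,r_+]$ with the form $\lambda_0$, without collapsing any circles. Here $r_-$ is slightly less than $-1$, and $r_+$ is slightly greater than the first zero of $a+2b$ after $r=3$. Perturb near $r=0$ and in $P$ exactly as above. Remove $\{H>a(0)\}$, and cut along the annulus $\{y=y_0,\ r<0\}$. The form $H\,dx$ is a Liouville form on this annulus, because $H$ is positive on one boundary circle and negative on the other. Then do the same at $r=3$, with the direction of $r$ reversed and in integral linear coordinates on $T^2$ in which $(1,2)$ becomes $(1,0)$.

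The result $X$ is a sutured contact manifold diffeomorphic to $T^2\times[0,1]$. It contains $\overline P\cup B$ and, on the other side of $B$, the counterpart $\overline{P'}$ of $\overline P$. Lines are dense in the rest of $X^*$, and now all four families of lines are connected to side lines.

On $\overline{P'}$ the Reeb direction is close to the cone spanned by $(\theta,1)$ and $(1,2)$. So every orbit there has class $(p,q)$ with $0<p<q$, and hence $q\geq2$. Let $\XX_n$ be the summand of $ECC(X)$ generated by the orbit sets of class $(n,1)$.

\begin{lemma}\label{lemma: X}
The generators of $\XX_n$ are the generators of class $(n,1)$ lying in $\overline P$, and every current between two of them lies in $\overline P$.
\end{lemma}

\begin{proof}
The first claim holds because all orbits have $q\geq0$ and those in $\overline{P'}$ have $q\geq2$. A current avoids all the lines by Lemma~\ref{lemma: confine}(a). Its slice in $B$ is null-homologous, since it has no ends beyond $B$, so it avoids $B$ by Lemma~\ref{lemma: confine}(b). As it has no closed component, it lies in $\overline P$.
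\end{proof}

\begin{prop}\label{prop: X}
$H_*(\XX_1)\simeq\F^2$, and $H_*(\XX_n)=0$ for $n\geq2$.
\end{prop}

\begin{proof}
Fix $n\geq1$. Any two choices of $(\epsilon,\eta,F)$ in \eqref{eqn: ridge} are joined by a path of such choices, which gives a smooth family of sutured contact manifolds. Perturbing the form in $P$ does not change the contact structure. By Theorem~\ref{thm: invariance}, we may therefore compute $H_*(\XX_n)$ with perturbations and an almost complex structure that depend on $n$.

For all small perturbations, $dx(R_\lambda)$ has a common positive lower bound on $\overline P$. So there is an $L$ which exceeds the action of every generator of $\XX_n$. Choose $\delta>0$ so small that $\lambda_0$ has no orbit of action at most $L$ with $r\in[-\delta,0)\cup[1-2\delta,1]$. On
$$Z=T^2\times[-\delta,1-\delta]$$
use a perturbation supported in $\{-\delta<r<1-2\delta\}$ and an almost complex structure given by Theorem~\ref{thm: rounding}. After a translation in $y$, the perturbation near $r=0$ has the form \eqref{eqn: ridge}. On $X$ take a tailored almost complex structure which agrees with the given one on $\overline P\cap Z$. Orbits of action greater than $L$ may be degenerate. As usual, a further small perturbation in $P$ corrects this without changing the generators of $\XX_n$ or, by transversality and Gromov compactness, its differential.

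The orbit $e_{(1,0)}$ has been removed from $X$, and $h_{(1,0)}=h$. So the generators of $\XX_n$ are
$$e_{(n,1)},\quad h_{(n,1)},\qquad\text{and, if }n\geq2,\qquad h\,e_{(n-1,1)},\quad h\,h_{(n-1,1)}.$$
We claim that the currents between them in $X^*$ and in $Z$ are the same.

A current in $X^*$ lies in $\overline P$ by Lemma~\ref{lemma: X}. It has no ends with $r\geq1-2\delta$, so it lies in $Z$ by Lemma~\ref{lemma: confine}(b) with $\sigma=0$.

Conversely, let $C$ be a current in $Z$. Its slice class on the invariant tori of the negative region is zero, since there are no ends between these tori and $\{r=-\delta\}$. Its slice class on the invariant tori of the island is a meridian of $e_{(1,0)}$, multiplied by the intersection number of $C$ with $\R\times e_{(1,0)}$. This number is zero, because the annulus $\{y=y_0,\ r\leq0\}$ joins $e_{(1,0)}$ to $\bdry Z$ and misses the generators. By Lemma~\ref{lemma: confine}(b), $C$ avoids all these tori, so it lies in $\overline P$. This proves the claim.

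By (I1) and Theorem~\ref{thm: rounding}, the differential vanishes for $n=1$. For $n\geq2$ it sends $h\,e_{(n-1,1)}$ to $e_{(n,1)}$ and $h\,h_{(n-1,1)}$ to $h_{(n,1)}$, so $\XX_n$ is acyclic.
\end{proof}

\subsection{Proof of Theorem \ref{thm: ECH}}

We return to the fixed contact forms on $Y(1)$ and $X$, which agree on $\overline P$. Choose a generic tailored $J$ for $Y(1)$ which is the lift of $j$ near $S\times[0,1]$ and near $\bdry N$. This is possible because every orbit passes through the region where $J$ is unconstrained. It induces a tailored almost complex structure for $M'$. For $X$ use a generic one which agrees with $J$ on $\overline P$.

By Lemma~\ref{lemma: confine}(a), the currents in the completion of $M'$ avoid the side lines. By Lemma~\ref{lemma: confine}(c), they then avoid the top and bottom ends. Thus the differential of $ECC(M')$ counts the currents lying in $M'$, just as that of $\XX_n$ counts currents lying in $\overline P$.

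Let $\CC$ be the degree one summand of $ECC(Y(1))$. No orbit has negative degree, and no orbit in $N$ has degree one by Lemma~\ref{lemma: no degree one}. So the generators of $\CC$ are exactly the products $\gamma=\gamma_0\gamma_1$, where $\gamma_0$ is a generator of $ECC(M')$ and $\gamma_1$ is a generator of $\XX_n$ for some $n\geq1$. We call
$$n(\gamma)=\int_{\gamma_1}dx$$
the \emph{winding number} of $\gamma$.

\begin{lemma}\label{lemma: filtration}
If $C$ is a current from a generator $\gamma$ of $\CC$ to a generator $\gamma'$, then $n(\gamma)\geq n(\gamma')$. Equality holds if and only if $C$ is the union of a current lying in $M'$ and a current lying in $\overline P$.
\end{lemma}

\begin{proof}
Let $\sigma=(\sigma_x,\sigma_y)$ be the slice class of $C$ in the band, oriented as the boundary of the part of $C$ on the side of $N$. The circle-valued functions $x$ and $y$ extend to the part of the completion on the other side, except that $x$ is undefined along $\ell$. There $x$ is a positively oriented angle coordinate, since $d\lambda$ restricts to $da\wedge dx$ on the cut. Apply Stokes' theorem to $dy$ and $dx$ on the corresponding part of $C$, removing small disks about its intersections with $\R\times\ell$. Both $\gamma_1$ and $\gamma_1'$ have degree one, so we obtain
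$$\sigma_y=0,\qquad n(\gamma)-n(\gamma')=\sigma_x+C\cdot\ell.$$
On the band the contact form is \eqref{eqn: collar} with $1\leq a\leq2$. Lemma~\ref{lemma: confine}(b) gives
$$\sigma_x=\langle dx-\theta\,dy,\sigma\rangle\geq0,$$
and Lemma~\ref{lemma: confine}(a) gives $C\cdot\ell\geq0$. This proves the inequality.

If equality holds, then $C$ avoids the band and all the negative lines. It always avoids the island lines and the side lines. Hence each component of $C$ lies in $\overline P$ or in $\op{int}N$. A component in $\op{int}N$ has its ends in $\op{int}M'$, so it avoids $S\times(0,1)$ by Lemma~\ref{lemma: confine}(c) and lies in $M'$. Conversely, a union of currents in $M'$ and $\overline P$ has $\sigma=0$ and $C\cdot\ell=0$.
\end{proof}

By the lemma, the generators of winding number at most $n$ span a subcomplex $\CC_{\leq n}$. We have $\CC_{\leq0}=0$ and $\bigcup_n\CC_{\leq n}=\CC$. The differential of $\CC_{\leq n}/\CC_{\leq n-1}$ counts the unions of a current in $M'$ and a current in $\overline P$ with total index one. By (I1) and (I2), one of the two has index one and the other is trivial. Therefore
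$$\CC_{\leq n}/\CC_{\leq n-1}\simeq ECC(M')\otimes\XX_n$$
as chain complexes. By Proposition~\ref{prop: X} and the K\"unneth formula, this quotient is acyclic for every $n\geq2$. So the inclusion $\CC_{\leq1}\subset\CC$ is a quasi-isomorphism, and \eqref{eqn: M'} gives
$$H_*(\CC)\simeq ECH(M')\otimes H_*(\XX_1)\simeq ECH(M,\Gamma,\xi)\otimes\F^2.$$
This completes the proof of Theorem~\ref{thm: ECH}, and hence of Theorem~\ref{thm: main}. \qed

\section{Decomposition along homology classes}\label{sec: classes}

We end by recording how Theorem~\ref{thm: ECH} splits. Let $i_\pm\colon Q\simeq R_\pm\to M$ and $\iota\colon M\to Y$ be the inclusions. Let $\mathcal K\subset H_1(M)$ be the image of $i_{+*}-i_{-*}$, and let $\kappa\in H_1(Y)$ be the class of the core of $V$, oriented to have degree one.

\begin{prop}
For every $A\in H_1(M)$,
$$ECH(Y(1),\xi_Y,\iota_*A+\kappa)\simeq\bigoplus_{A'\in A+\mathcal K}ECH(M,\Gamma,\xi,A')\otimes\F^2.$$
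\end{prop}

\begin{proof}
Every generator of every $\XX_n$ represents $\kappa$ in $Y$, and all the isomorphisms in Section~\ref{sec: ECH} respect homology classes. It remains to show that $\ker\iota_*=\mathcal K$. Write a class in $H_1(\Sigma)=H_1(T^2)\oplus H_1(Q)^6$ as $(w,z_0,\dots,z_5)$, where $z_m$ lies in the copy $\rho^m(Q)$. By the Mayer--Vietoris sequence, the kernel of $H_1(M)\oplus H_1(T)\to H_1(Y)$ consists of the elements
$$(i_{+*}z_0-i_{-*}z_5;\ w-\rho_*w,\ z_1-z_0,\ \dots,\ z_5-z_4).$$
Those which lie in $H_1(M)$ have $z_0=\dots=z_5$, and they form the subgroup $\mathcal K$.
\end{proof}

This is the ECH statement from which \cite[Section 5]{CGH} derives a partial splitting of Theorem~\ref{thm: main} along Spin$^c$-structures and its consequences for knots. The rest of that derivation follows Spin$^c$-structures through Lekili's theorem, on the Heegaard Floer side, and we do not repeat it.

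\begin{thebibliography}{CGHH}

\bibitem[BNS]{BNS}
J.\ Baldwin, Y.\ Ni and S.\ Sivek, {\em Floer homology and right-veering monodromy}, \texttt{arXiv:2204.04093}.

\bibitem[Bou]{Bou}
F.\ Bourgeois, {\em A Morse--Bott approach to contact homology}, Ph.D.\ thesis, Stanford University, 2002.

\bibitem[Che]{Che}
Y.-L.\ Chen, {\em Sutured ECH and contact $2$-handles}, \texttt{arXiv:2410.21232}.

\bibitem[Cho]{Cho}
K.\ Choi, {\em Combinatorial embedded contact homology for toric contact manifolds}, J.\ Symplectic Geom.\ {\bf 14} (2016), 811--848.

\bibitem[CGH]{CGH}
V.\ Colin, P.\ Ghiggini and K.\ Honda, {\em Sutured Heegaard Floer and embedded contact homologies are isomorphic}, J.\ Eur.\ Math.\ Soc.\ (2025), DOI 10.4171/JEMS/1719. Numbering as in \texttt{arXiv:2403.16492}.

\bibitem[CGH0]{CGH0}
V.\ Colin, P.\ Ghiggini and K.\ Honda, {\em Embedded contact homology and open book decompositions}, with an appendix written jointly with Y.\ Yao, Geom.\ Topol.\ {\bf 29} (2025), 3345--3463.

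\bibitem[CGH1]{CGH1}
V.\ Colin, P.\ Ghiggini and K.\ Honda, {\em The equivalence of Heegaard Floer homology and embedded contact homology via open book decompositions I}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ {\bf 139} (2024), 13--187.

\bibitem[CGH2]{CGH2}
V.\ Colin, P.\ Ghiggini and K.\ Honda, {\em The equivalence of Heegaard Floer homology and embedded contact homology via open book decompositions II}, Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ {\bf 139} (2024), 189--348.

\bibitem[CGHH]{CGHH}
V.\ Colin, P.\ Ghiggini, K.\ Honda and M.\ Hutchings, {\em Sutures and contact homology I}, Geom.\ Topol.\ {\bf 15} (2011), 1749--1842.

\bibitem[Hu]{Hu}
M.\ Hutchings, {\em Lecture notes on embedded contact homology}, in Contact and symplectic topology, Bolyai Soc.\ Math.\ Stud.\ {\bf 26} (2014), 389--484.

\bibitem[HS1]{HS1}
M.\ Hutchings and M.\ Sullivan, {\em The periodic Floer homology of a Dehn twist}, Algebr.\ Geom.\ Topol.\ {\bf 5} (2005), 301--354.

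\bibitem[HS2]{HS2}
M.\ Hutchings and M.\ Sullivan, {\em Rounding corners of polygons and the embedded contact homology of $T^3$}, Geom.\ Topol.\ {\bf 10} (2006), 169--266.

\bibitem[Ju]{Ju}
A.\ Juh\'asz, {\em Holomorphic discs and sutured manifolds}, Algebr.\ Geom.\ Topol.\ {\bf 6} (2006), 1429--1457.

\bibitem[KM]{KM}
P.\ Kronheimer and T.\ Mrowka, {\em Knots, sutures, and excision}, J.\ Differential Geom.\ {\bf 84} (2010), 301--364.

\bibitem[KLT]{KLT}
\c{C}.\ Kutluhan, Y.-J.\ Lee and C.\ Taubes, {\em HF=HM I--V}, Geom.\ Topol.\ {\bf 24} (2020), 2829--3748.

\bibitem[KS]{KS}
\c{C}.\ Kutluhan and S.\ Sivek, {\em Sutured ECH is a natural invariant}, with an appendix by C.\ Taubes, Mem.\ Amer.\ Math.\ Soc.\ {\bf 275} (2022), no.\ 1350.

\bibitem[Le]{Le}
Y.\ Lekili, {\em Heegaard Floer homology of broken fibrations over the circle}, Adv.\ Math.\ {\bf 244} (2013), 268--302.

\bibitem[Ni]{Ni}
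Y.\ Ni, {\em A note on knot Floer homology and fixed points of monodromy}, \texttt{arXiv:2106.03884}.

\bibitem[T]{T}
C.\ Taubes, {\em Embedded contact homology and Seiberg--Witten Floer cohomology I--V}, Geom.\ Topol.\ {\bf 14} (2010), 2497--3000.

\end{thebibliography}
\end{document}
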